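# A short proof of Carlson's theorem for located words in $\mathsf{ACA}_0^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bompard, Liu and Patey proved Carlson's theorem for located words in $\mathsf{ACA}_0^+$. We prove their theorem, in its iterated form, in three short lemmas, using only the finite Hales–Jewett theorem. The proof is Baumgartner's argument for Hindman's theorem, with its auxiliary sequence chosen by a second, arithmetical notion of largeness. Our first lemma also replaces the topological dynamics in their second proof. It shows that the iterated Carlson theorem is equivalent over $\mathsf{RCA}_0$ to the iterated finite union theorem for unions of at most two sets.

## 1. Introduction

Fix a finite nonempty alphabet $A$ and a symbol $\star\notin A$. A (located) *word* is a function from a finite nonempty subset of $\mathbb N$ to $A$. A *variable word* is such a function into $A\cup\{\star\}$ that takes the value $\star$. For a variable word $p$, let $p[a]$ be the result of replacing $\star$ by $a$, and put $p[A]=\{p[a]:a\in A\}$. Write $p<q$ if $\max\operatorname{dom}p<\min\operatorname{dom}q$, and in that case write $pq$ for $p\cup q$. The empty function $\varepsilon$ is a neutral element for this product.

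A *block sequence* is an infinite sequence $X=(x_0<x_1<\cdots)$ of variable words. Among the nonempty products
$$x_{i_0}[a_0]\cdots x_{i_t}[a_t]\qquad(i_0<\dots<i_t,\quad a_j\in A\cup\{\star\}),$$
let $[X]$ be the set of words and $\langle X\rangle$ the set of variable words. We use the same notation for finite sequences. Put $X_{<m}=(x_i)_{i<m}$ and $X_{\ge m}=(x_i)_{i\ge m}$.

Write $Y\le X$ if $Y$ is a block sequence with all its terms in $\langle X\rangle$. This relation is transitive and implies $[Y]\subseteq[X]$. Write $p<Y$ for $p<y_0$.

The *iterated Carlson theorem* is the following statement.

> **ICT.** For every finite nonempty alphabet, every block sequence $X$ and every sequence of colourings $f_n:[X]\to\{0,\dots,k_n\}$, there is $Y\le X$ such that each $f_n$ is constant on $[Y_{\ge n}]$.

The case of a single colouring is Carlson's theorem for located words [2, 5, 7]. The system $\mathsf{ACA}_0^+$ is $\mathsf{ACA}_0$ together with the existence of the $\omega$-jump of every set.

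**Theorem 1.** $\mathsf{ACA}_0^+$ proves ICT.

Let $\mathsf{IFUT}^{\le2}$ be the following statement. For every sequence of 2-colourings of the finite nonempty subsets of $\mathbb N$, there are finite nonempty sets $s_0<s_1<\cdots$ such that each colouring is constant on $\{s_j,\ s_j\cup s_k:J\le j<k\}$ for some $J$.

**Theorem 2.** Over $\mathsf{RCA}_0$, ICT is equivalent to $\mathsf{IFUT}^{\le2}$.

### Previous work

Blass, Hirst and Simpson [3] formalized Hindman's proof of his theorem in $\mathsf{ACA}_0^+$. For Baumgartner's shorter proof [1] they used the much stronger system $\Pi^1_2\text{-}\mathsf{TI}_0$. Towsner [12] later found a simple proof in $\mathsf{ACA}_0^+$, based on "half-matches" and "full-matches". His method also underlies the recent work of Liu and Patey [10]. Karagiannis [9] proved Carlson's theorem for words in Baumgartner's style, with a notion of largeness that quantifies over all infinite sequences.

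Theorem 1, with a fixed set of colours, is due to Bompard, Liu and Patey [4, Theorem 3.9], who adapted Towsner's method. Their proof uses weak thinness, thinness, half-matches and full-matches. It builds two infinite towers of product colourings and applies König's lemma twice. They also derived Carlson's theorem for a single colouring from $\mathsf{IFUT}^{\le2}$, by developing minimal subshifts, proximality and an Auslander–Ellis theorem for located words [4, §§4–5].

### What is new

We show that Baumgartner's method itself gives the bound $\mathsf{ACA}_0^+$. The proof of Theorem 1 has one auxiliary notion, largeness, and one application of the Hales–Jewett theorem. It needs no towers of colourings, no compactness argument and no appeal to Hindman's theorem.

Lemmas 1 and 2 are effective versions of steps in [1] and [9]. The observation that such steps need only computable witnesses comes from [12]; see also [10, §2.2]. The new step is Lemma 3, which measures largeness modulo an ideal built from the desired conclusion.

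Theorem 2 strengthens the second result of [4] to an equivalence with the iterated statement, and its proof uses no topological dynamics.

### Results used

**Hales–Jewett theorem** [8]. For every finite $A$ and every $c$ there is $N\ge 1$ such that, for every $c$-colouring of $A^N$, some $b\in(A\cup\{\star\})^N\setminus A^N$ has all its instances $b[a]$, $a\in A$, of the same colour.

This is provable in $\mathsf{RCA}_0$, for example by Shelah's proof [11], and is also taken as given in [4]. For Theorem 2 only, we use that $\mathsf{IFUT}^{\le2}$ implies $\mathsf{ACA}_0$ over $\mathsf{RCA}_0$. This holds already for a single 2-colouring [6, §3.1].

## 2. Proof of Theorem 1

For a set $E$ of words and a variable word $p$, put
$$E_p=\{q\in E:\ p<q\text{ and }p[A]q\subseteq E\}.$$
For $p_0<\dots<p_n$, write $E_{p_0,\dots,p_n}$ for $(\cdots(E_{p_0})\cdots)_{p_n}$. By induction on $n$, this is the set of $q\in E$ with $p_n<q$ and $[p_0,\dots,p_n]\,q\subseteq E$. Hence
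$$E_{p_0,\dots,p_n}\subseteq E_p\qquad\text{for every }p\in\langle p_0,\dots,p_n\rangle.\tag{1}$$

**Lemma 1.** *Suppose $E$ meets $[Y]$ for every $Y\le X$ computable from $E\oplus X$. Then there is $m$ such that for every $q\in[X_{\ge m}]\cup\{\varepsilon\}$, some $p\in\langle X_{<m}\rangle$ satisfies $p[A]q\subseteq E$.*

*Proof.* We first claim that for some $k\ge1$, every $q\in[X_{\ge k}]$ has an $r\in[X_{<k}]$ with $rq\in E$. If not, then for each $j$ a search finds $q_j\in[X_{\ge j+1}]$ such that $[X_{<j+1}]\,q_j$ misses $E$. Put $y_n=x_{j_n}q_{j_n}$, where $j_0=0$ and $j_{n+1}$ is least with $y_n<x_{j_{n+1}}$. Then $Y\le X$ is computable from $E\oplus X$. A word of $[Y]$ with last factor $y_n[a]$ lies in $[X_{<j_n+1}]\,q_{j_n}$. So $[Y]$ misses $E$, a contradiction.

Let $N$ be given by the Hales–Jewett theorem for $|[X_{<k}]|$ colours, and put $m=k+N$. Given $q\in[X_{\ge m}]\cup\{\varepsilon\}$, colour each $(a_k,\dots,a_{m-1})\in A^N$ by the least $r\in[X_{<k}]$ such that
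$$r\,x_k[a_k]\cdots x_{m-1}[a_{m-1}]\,q\in E.$$
Some tuple $(b_k,\dots,b_{m-1})$ containing $\star$ has all its instances of one colour $r$. Take $p=r\,x_k[b_k]\cdots x_{m-1}[b_{m-1}]$. ∎

**Definition.** Let $\mathcal C$ be a class of sets closed under $\oplus$ and Turing reducibility. Let $\mathcal I$ be an ideal of sets of words, that is, a family containing $\emptyset$ and closed under subsets and finite unions. For $E,X\in\mathcal C$, say that $E$ is *$(\mathcal C,\mathcal I)$-large on $X$* if
$$E\cap[Y]\notin\mathcal I\qquad\text{for every }Y\le X\text{ in }\mathcal C.$$
Such an $E$ is then large on every $Y\le X$ in $\mathcal C$. When $\mathcal I=\{\emptyset\}$ we say *$\mathcal C$-large*.

**Lemma 2.** *Let $E$ be $(\mathcal C,\mathcal I)$-large on $X$.*

(a) *If $E\cap[X]\subseteq D_1\cup\dots\cup D_k$ with each $D_i\in\mathcal C$, then some $D_i$ is $(\mathcal C,\mathcal I)$-large on some $Y\le X$.*

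(b) *There are $p\in\langle X\rangle$ and $Y\le X$ with $p<Y$ such that $E_p$ is $(\mathcal C,\mathcal I)$-large on $Y$.*

*Proof.* (a) Otherwise we can choose successively $X\ge Y^1\ge\dots\ge Y^k$ in $\mathcal C$ with $D_i\cap[Y^i]\in\mathcal I$. Then $E\cap[Y^k]\in\mathcal I$, a contradiction.

(b) Since $\emptyset\in\mathcal I$, Lemma 1 applies. It gives $m$ such that the finitely many sets $E_p$, $p\in\langle X_{<m}\rangle$, cover $E\cap[X_{\ge m}]$. Apply (a) on $X_{\ge m}$. ∎

It remains to arrange that $p[A]\subseteq E$ in (b). Baumgartner's method is to iterate (b), obtaining a sequence $P$, and then to use that $E$ is large on $P$. But a sequence chosen by quantifying over a class need not belong to that class. We therefore choose $P$ using a smaller class and a larger ideal.

**Lemma 3.** *Let $\mathcal M$ be closed under $\oplus$, Turing reducibility and the jump, and let $B$ be $\mathcal M$-large on $X$. Then there is $p\in\langle X\rangle$ such that $p[A]\subseteq B$ and $B_p$ is $\mathcal M$-large on some $Y\le X$.*

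*Proof.* Call $p\in\langle X\rangle$ *good* if $p[A]\subseteq B$. Let $\mathcal C\subseteq\mathcal M$ be the class of sets computable from $B\oplus X$. Let $\mathcal I$ be the ideal of sets covered by finitely many $B_p$ with $p$ good.

It suffices to find $U\le X$ in $\mathcal C$ with $B\cap[U]\in\mathcal I$. Indeed, $B$ is $\mathcal M$-large on such a $U$, so Lemma 2(a) for $(\mathcal M,\{\emptyset\})$ gives the conclusion.

Suppose there is no such $U$. This says that $B$ is $(\mathcal C,\mathcal I)$-large on $X^0=X$. Repeated use of Lemma 2(b) gives $p_n\in\langle X^n\rangle$ and $X^{n+1}\le X^n$ with $p_n<X^{n+1}$ such that
$$B_{p_0,\dots,p_n}\text{ is }(\mathcal C,\mathcal I)\text{-large on }X^{n+1}.\tag{2}$$
At each step take the least suitable pair consisting of $p_n$ and an index of $X^{n+1}$ relative to $B\oplus X$. Quantifiers over $\mathcal C$ are quantifiers over such indices. So the block sequence $P=(p_n)\le X$ is arithmetical in $B\oplus X$, and hence belongs to $\mathcal M$.

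Thus $B$ is $\mathcal M$-large on $P$. Lemma 1, applied to $B$ and $P$ with $q=\varepsilon$, gives a good $p$ in some $\langle p_0,\dots,p_n\rangle$. By (1), $B_{p_0,\dots,p_n}\subseteq B_p\in\mathcal I$. This contradicts (2). ∎

**Proof of Theorem 1.** Let $Z$ code $X$, $(f_n)$ and $(k_n)$. Let $\mathcal M$ be the class of sets computable from some finite jump of $Z$. The set $E^0=[X]$ is $\mathcal M$-large on $X$.

Suppose $E^n\subseteq[X]$ is $\mathcal M$-large on some sequence $\le X$. By Lemma 2(a), the same holds for some colour class $B^n=E^n\cap f_n^{-1}(i)$. By Lemma 3, the same holds for $E^{n+1}=(B^n)_{y_n}$, for some $y_n\in\langle X\rangle$ with $y_n[A]\subseteq B^n$. This recursion gives
$$y_n[A]\subseteq B^n\quad\text{and}\quad B^{n+1}\subseteq(B^n)_{y_n}\qquad\text{for all }n.\tag{3}$$

By (3), the sets $B^n$ decrease and $y_n<y_{n+1}$, so $Y=(y_n)\le X$. Also $y_n[a]\,B^{n+1}\subseteq B^n$ for each $a\in A$. Induction on the number of factors now gives $[Y_{\ge n}]\subseteq B^n$ for all $n$. Since $f_n$ is constant on $B^n$, this proves ICT.

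*Formalization.* In $\mathsf{ACA}_0^+$ the set $Z^{(\omega)}$ exists. Name each member of $\mathcal M$ by a pair $(n,e)$, where $e$ is an index for it relative to $Z^{(n)}$. Then $\mathcal M$-largeness is a property of names that is arithmetical in $Z^{(\omega)}$. We check each step.

- Lemma 1 uses only a computable search and the Hales–Jewett theorem.
- Lemma 2 is used for $(\mathcal M,\{\emptyset\})$ and for the pairs $(\mathcal C,\mathcal I)$ of Lemma 3. Part (a) is an induction on $i\le k$ for the statement "some $Y\le X$ in the class has $(D_1\cup\dots\cup D_i)\cap[Y]$ in the ideal". In both cases this statement is arithmetical in $Z^{(\omega)}$.
- In Lemma 3, work relative to $B\oplus X$. The sets $B_{p_0,\dots,p_n}$ are uniformly computable. Being an index of some $Y\le X^{n+1}$ is $\Pi^0_2$, and "$B_{p_0,\dots,p_n}\cap[Y]\in\mathcal I$" is $\Sigma^0_2$. So (2) is $\Pi^0_3$, uniformly in $n$. Hence $P\le_T(B\oplus X)'''$, and $P$ has a name.
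- The final recursion chooses a colour, a variable word and finitely many names at each step, subject to a condition arithmetical in $Z^{(\omega)}$. Take the least choice each time. The recursion is total by arithmetical induction, and $Y$ exists by arithmetical comprehension. ∎

## 3. Proof of Theorem 2

Over a one-letter alphabet, words are finite sets and products are unions. So ICT implies $\mathsf{IFUT}^{\le2}$, and indeed the iterated finite union theorem for unions of any length.

Conversely, assume $\mathsf{IFUT}^{\le2}$. By [6] we may work in $\mathsf{ACA}_0$. As in [3, §5] and [4, §5], we first obtain a recurrence property and then pass to a limit. Here Lemma 1 supplies the recurrence directly. All the recursions below choose numbers subject to arithmetical conditions, so they are available in $\mathsf{ACA}_0$.

Let $Z$ code an instance of ICT, and extend each $f_n$ by $0$ to all words. Say that $q$ is *above $n$* if $\min\operatorname{dom}q\ge n$, and *below $n$* if $\max\operatorname{dom}q<n$. For words $q,q'$ above $n$, write $q\equiv_n q'$ if
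$$f_i(rq)=f_i(rq')\quad\text{whenever }i\le n\text{ and }r\text{ is }\varepsilon\text{ or a word below }n.$$
This equivalence relation has finitely many classes, each computable from $Z$. For $n\le m$, the definition gives
$$q\equiv_m q'\ \Longrightarrow\ wq\equiv_n wq'\quad\text{if }w=\varepsilon\text{ or }w\text{ is a word above }n\text{ and below }m.\tag{4}$$

**Recurrence.** Choose successively indices of $Z$-computable sequences $X\ge X^0\ge X^1\ge\cdots$, with all terms of $X^n$ above $n$, so that $[X^n]$ meets as few $\equiv_n$-classes as possible. A class that meets $[X^n]$ then meets $[Y]$ for every $Z$-computable $Y\le X^n$. Apply Lemma 1 to each of these finitely many classes. For each $n$ we obtain $m>n$ such that
$$\text{every }q\in[X^n]\text{ above }m\text{ has }p\in\langle X^n\rangle\text{ below }m\text{ with }p[a]q\equiv_n q\text{ for all }a\in A.\tag{5}$$

**The limit.** Choose words $z_0<z_1<\cdots$ with $z_n\in[X^n]$, and put $z_s=\bigcup_{i\in s}z_i$ for finite nonempty $s$. For each $n$ and each $\equiv_n$-class $K$, colour $s$ according to whether $z_s\in K$. Apply $\mathsf{IFUT}^{\le2}$ to these colourings and put $u_j=z_{s_j}$. Since $\min s_j\ge j$, we have $u_j\in[X^j]$.

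There are only finitely many $\equiv_n$-classes, so one of them, $K_n$, satisfies
$$u_j\in K_n\text{ and }u_ju_k\in K_n\qquad\text{for all sufficiently large }j\text{ and all }k>j.\tag{6}$$
By (4), $K_m\subseteq K_n$ when $n\le m$.

**Claim.** *For each $n$ there are $y\in\langle X\rangle$ and $\ell>n$ with $y[A]\subseteq K_n$ and $K_\ell\subseteq(K_n)_y$.*

Take $m$ from (5), and take $j\ge m$ large enough for (6) to hold for $K_m$. Apply (5) to $q=u_j$ to get $p$, and put $y=pu_j$. Then $y[a]\equiv_n u_j$ for all $a\in A$, so $y[A]\subseteq K_n$.

Choose $\ell>m$ with $y$ below $\ell$, and let $w\in K_\ell$. For large $k$ we have $w\equiv_\ell u_k$ and $u_ju_k\equiv_m u_j$. Two applications of (4) give
$$y[a]\,w\ \equiv_n\ y[a]\,u_k\ =\ p[a]\,u_ju_k\ \equiv_n\ p[a]\,u_j\ =\ y[a]\in K_n.$$
As $w\in K_n$ and $y<w$, this proves the claim.

Iterating the claim from $n_0=0$ gives $n_0<n_1<\cdots$ and $y_i\in\langle X\rangle$ such that the sets $B^i=K_{n_i}$ satisfy (3). As before, $Y\le X$ and $[Y_{\ge i}]\subseteq K_{n_i}$. Since $i\le n_i$, the colouring $f_i$ is constant on $K_{n_i}$. ∎

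## References

1. J. E. Baumgartner, *A short proof of Hindman's theorem*, J. Combin. Theory Ser. A 17 (1974), 384–386.
2. V. Bergelson, A. Blass and N. Hindman, *Partition theorems for spaces of variable words*, Proc. London Math. Soc. 68 (1994), 449–476.
3. A. R. Blass, J. L. Hirst and S. G. Simpson, *Logical analysis of some theorems of combinatorics and topological dynamics*, Contemp. Math. 65 (1987), 125–156.
4. T. Bompard, L. Liu and L. Patey, *The reverse mathematics of Carlson's theorem for located words*, arXiv:2208.03152 (2022).
5. T. J. Carlson, *Some unifying principles in Ramsey theory*, Discrete Math. 68 (1988), 117–169.
6. L. Carlucci, L. A. Kołodziejczyk, F. Lepore and K. Zdanowski, *New bounds on the strength of some restrictions of Hindman's theorem*, Computability 9 (2020); arXiv:1701.06095.
7. H. Furstenberg and Y. Katznelson, *Idempotents in compact semigroups and Ramsey theory*, Israel J. Math. 68 (1989), 257–270.
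8. A. W. Hales and R. I. Jewett, *Regularity and positional games*, Trans. Amer. Math. Soc. 106 (1963), 222–229.
9. N. Karagiannis, *A combinatorial proof of an infinite version of the Hales–Jewett theorem*, J. Comb. 4 (2013), 273–291.
10. L. Liu and L. Patey, *Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application*, arXiv:2607.17666 (2026).
11. S. Shelah, *Primitive recursive bounds for van der Waerden numbers*, J. Amer. Math. Soc. 1 (1988), 683–697.
12. H. Towsner, *A simple proof and some difficult examples for Hindman's theorem*, Notre Dame J. Formal Logic 53 (2012), 53–65.
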